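\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hook}{\lrcorner\,}
\newcommand{\cH}{\mathcal H}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfb}{\mathfrak b}
\newcommand{\mff}{\mathfrak f}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\mfh}{\mathfrak h}
\newcommand{\mfk}{\mathfrak k}
\newcommand{\mfl}{\mathfrak l}
\newcommand{\mfp}{\mathfrak p}
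\newcommand{\mfq}{\mathfrak q}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{The range of the shear construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The shear is a generalisation of the twist construction due to
  Freibert and Swann, who proved that repeated shears of $\bR^n$ yield
  all solvable Lie algebras. We determine exactly what the
  construction produces. For Lie algebras of a given dimension, the
  Levi factor is a complete invariant, and we characterise the pairs
  that are joined by $m$ shears. Every compact solvmanifold arises
  from a torus by shears with compact total spaces, and we find the
  least number needed. Finally, a connected $n$-manifold is a single
  shear of $\bR^n$ if and only if it is orientable and is not a closed
  surface of genus at least two. Rank two always suffices for this,
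  and the exceptional surfaces need exactly two shears.
\end{abstract}

\maketitle

\section{Introduction}

Swann's twist~\cite{Sw} relates two manifolds of the same dimension
through a double fibration $M\leftarrow P\rightarrow S$ by principal
bundles with Abelian structure group. It carries invariant tensors
from one side to the other and is well suited to nilmanifolds. In
order to reach solvable groups, Freibert and Swann worked with flat
vector bundles in place of group actions, first in rank
one~\cite{FS16} and then in arbitrary rank~\cite{FS19}. The result is
the \emph{shear construction}. Its basic existence theorem
\cite[Proposition~2.5]{FS19} builds each $r$-step solvable Lie algebra
from the Abelian one in $r-1$ shears, and so connects all solvable Lie
algebras of a given dimension. The case $r=2$ has since been applied
to SKT and balanced metrics~\cite{FS21,FS22}, but we know of no later
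extension of the theorem itself.

That theorem gives a sufficient condition, and only at the level of
Lie algebras, whereas the shear is defined for arbitrary manifolds.
Here we find the exact range of the construction for Lie algebras and
for manifolds, and treat compact solvmanifolds on the way.

We begin in \S\ref{sec:invariant} with the left-invariant setting.
Theorem~\ref{th:algebras} is a necessary and sufficient condition for
two Lie algebras, solvable or not, to be joined by $m$ shears. It
shows that dimension and Levi factor are the only invariants, and that
the number $r-1$ above is optimal. The fibre products used here also
occur in the infinitesimal $T$-duality of del Barco, Grama and
Soriani~\cite{BGS}. Theorem~\ref{th:solvmanifolds} is the version with
lattices: every compact solvmanifold, together with all its invariant
tensors, comes from a torus by shears with compact total spaces.

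Our main result, Theorem~\ref{th:main}, concerns the general shear.
\emph{A connected $n$-manifold is a shear of $\bR^n$ if and only if it
is orientable and is not a closed surface of genus at least two, and
the shear may be taken to have rank at most two.} So neither
solvability nor repetition is needed. All compact connected Lie
groups, all orientable hyperbolic manifolds of dimension at least
three, all exotic spheres and all exotic copies of $\bR^4$ are single
shears of Euclidean space. Moreover, dimension and orientability are
the only invariants of connected manifolds under sequences of shears,
see Theorem~\ref{th:classes}. These two results concern the underlying
smooth manifolds, and make no claim about transferring a prescribed
geometric structure.

The proof exploits the freedom, pointed out in \cite[\S4.1]{FS19}, to
use total spaces that are not fibre bundles. In \S\ref{sec:tools} we
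show that one shear can both delete a set of codimension two and fill
part of it in again in a twisted way. In \S\ref{sec:euclidean} the
first operation disposes of all handles of index at least two, and the
second cancels the handles of index one. Dimension three rests instead
on the theorem of Lickorish and Wallace, and in dimension two the
intersection form gives the obstruction.

\section{Left-invariant shears}
\label{sec:invariant}

\subsection{A review of the shear construction}
\label{sec:review}

Manifolds are smooth, Hausdorff and second countable. We recall the
definitions of \cite[\S3.1]{FS19}. \emph{Shear data} of rank $k$ on
$M$ consists of flat vector bundles $E$, $F$ of rank~$k$, a morphism
$\xi\colon E\to TM$ taking local parallel sections to commuting vector
fields, an isomorphism $a\colon E\to F$ and a form
$\omega\in\Omega^2(M,F)$, such that
\begin{equation*}
  d^\nabla\omega=0,\qquad \xi\hook\omega=-d^\nabla a,\qquad
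  \xi^*\omega=0.
\end{equation*}
A \emph{total space} is a surjective submersion $\pi\colon P\to M$
with connected fibres, together with an isomorphism
$\rho\colon\pi^*F\to\ker d\pi$ and a form
$\theta\in\Omega^1(P,\pi^*F)$ with $\theta\circ\rho=\id$ and
$d^\nabla\theta=\pi^*\omega$. Let $\tilde\xi$ be the lift of $\xi$ to
$\cH=\ker\theta$ and put $\mathring\xi=\tilde\xi+\rho\circ a$. The
image of $\mathring\xi$ is an integrable distribution. If its leaves
are the fibres of a surjective submersion $\pi_S\colon P\to S$, then
$S$ is a \emph{shear} of~$M$.

We need three general facts. First, $\cH$ is isomorphic to both
$\pi^*TM$ and $\pi_S^*TS$. As all fibres are connected, $S$ is
orientable if and only if $M$ is. Second, $\mathring\xi e$ commutes
with $\rho f$, and the fields $\rho f$ commute with each other, for
local parallel sections $e$ and $f$, see \cite[\S3.1]{FS19}. Third, if
$\pi^*E$ and $\pi^*F$ have parallel frames near each fibre of~$\pi_S$,
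then $M$ is also a shear of~$S$, see \cite[Theorem~3.14]{FS19}.

\subsection{Counting shears between Lie algebras}

By \cite[Lemma~2.2 and Definition~2.4]{FS19}, a shear from a Lie
algebra $\mfg$ to a Lie algebra $\mfh$ amounts to a Lie algebra $\mfp$
with Abelian ideals $\mfk$, $\mfl$ such that
\begin{equation*}
  \mfp/\mfk\cong\mfg,\qquad \mfp/\mfl\cong\mfh,\qquad \mfk\cap\mfl=0,
\end{equation*}
and a subspace $\cH$ complementary to each of them. The two ideals are
the images of $\rho$ and $\mathring\xi$. Such a shear transfers all
left-invariant tensors.

\begin{lemma}\label{le:one}
  Let $\mfg$ and $\mfh$ have the same dimension. Then $\mfh$ is a
  shear of $\mfg$ if and only if $\mfg/\mfa\cong\mfh/\mfb$ for some
  Abelian ideals $\mfa$ and~$\mfb$.
\end{lemma}

\begin{proof}
  Given a shear, $\mfp/(\mfk+\mfl)$ is such a common quotient. Given a
  common quotient $\mfq$, take $\mfp=\mfg\times_\mfq\mfh$,
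  $\mfk=0\oplus\mfb$ and $\mfl=\mfa\oplus0$. These ideals have the
  same dimension, so they have a common complement.
\end{proof}

An \emph{Abelian chain} of length $m$ in $\mfg$ is a sequence of
ideals $0=\mfa_0\subseteq\dots\subseteq\mfa_m$ of $\mfg$ with each
$\mfa_i/\mfa_{i-1}$ Abelian. Repetitions are allowed, as are trivial
shears.

\begin{theorem}\label{th:algebras}
  Two Lie algebras $\mfg$, $\mfh$ of dimension $n$ are joined by $m$
  shears if and only if they contain Abelian chains $(\mfa_i)$,
  $(\mfb_i)$ of length $m$ with $\mfg/\mfa_m\cong\mfh/\mfb_m$ and
  \begin{equation}\label{eq:room}
    \dim\mfa_i+\dim\mfb_{m-i}\geqslant\dim\mfa_m
    \qquad\text{for }0\leqslant i\leqslant m.
  \end{equation}
\end{theorem}

\begin{proof}
  Let $\mfg=\mfg_0,\dots,\mfg_m=\mfh$ be a sequence of shears, with
  common quotients $\mfq_i$ as in Lemma~\ref{le:one}. The algebra
  $\mfp=\mfg_0\times_{\mfq_1}\mfg_1\times_{\mfq_2}\dots
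  \times_{\mfq_m}\mfg_m$ maps onto each $\mfg_i$, and the kernels
  $\mfk_i$ all have the same dimension. The image of $\mfk_{i\pm1}$ in
  $\mfg_i$ is Abelian, so
  $[\mfk_{i\pm1},\mfk_{i\pm1}]\subseteq\mfk_i$. Hence
  \begin{equation*}
    \mfa_i=(\mfk_0+\dots+\mfk_i)/\mfk_0,\qquad
    \mfb_{m-i}=(\mfk_i+\dots+\mfk_m)/\mfk_m
  \end{equation*}
  are Abelian chains with common quotient $\mfp/\sum_j\mfk_j$. The two
  numerators span $\sum_j\mfk_j$ and both contain $\mfk_i$, which
  gives~\eqref{eq:room}.

  Conversely, put $\mfq=\mfg/\mfa_m\cong\mfh/\mfb_m$ and
  $\mff_{i,j}=(\mfg/\mfa_i)\times_\mfq(\mfh/\mfb_j)$. Then
  \eqref{eq:room} says that $\dim\mff_{i,m-i}\leqslant n$. Add an
  Abelian direct summand to $\mff_{i,m-i}$ to get an algebra $\mfg_i$
  of dimension~$n$. We have $\mfg_0=\mfg$ and $\mfg_m=\mfh$. Both
  $\mfg_i$ and $\mfg_{i+1}$ map onto $\mff_{i+1,m-i}$ with Abelian
  kernel, so Lemma~\ref{le:one} applies.
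\end{proof}

\begin{corollary}
  Two Lie algebras of the same dimension are joined by a sequence of
  shears if and only if their Levi factors are isomorphic. The least
  number of shears from $\bR^n$ to an $r$-step solvable Lie algebra is
  $r-1$.
\end{corollary}

\begin{proof}
  The ideals $\mfa_m$, $\mfb_m$ are solvable, so the Levi factors
  agree. Conversely, let $m$ be the sum of the derived lengths of the
  two radicals. Form the chains from their derived series, repeating
  the radical at the top. For each $i$, one of $\mfa_i$, $\mfb_{m-i}$
  is the whole radical, so \eqref{eq:room} holds. Finally, if $\mfh$
  is Abelian, then $\mfa_m$ contains $[\mfg,\mfg]$, and so
  $m\geqslant r-1$. This value is attained in
  \cite[Proposition~2.5]{FS19}.
\end{proof}

\subsection{Compact solvmanifolds}

\begin{theorem}\label{th:solvmanifolds}
  Let $\Gamma$ be a lattice of derived length $r$ in a
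  simply-connected solvable Lie group $G$ of dimension~$n$. The least
  number of shears with compact total spaces leading from the manifold
  $T^n$ to $\Gamma\backslash G$ is $r-1$.

  These shears may be chosen to be quotients of left-invariant shears
  by lattices. With at most one more such shear, the initial group is
  Abelian, and then every invariant tensor on $\Gamma\backslash G$
  comes from a constant tensor on the torus.
\end{theorem}

\begin{proof}
  If $P$ is compact, then $\pi$ is a fibre bundle. Its fibres are
  compact and have commuting frames, so they are tori. Since
  $\pi_1(P)\to\pi_1(S)$ is onto, such a shear raises the derived
  length of the fundamental group by at most one. This gives the lower
  bound.

  Suppose that $A$ is a closed connected Abelian normal subgroup of
  $G$ in which $\Lambda=\Gamma\cap A$ is a lattice. The diagram
  $G\leftarrow G\times A\rightarrow G/A\times A$ is a left-invariant
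  shear in either direction, once $\cH$ is chosen. All its data
  descend to the left quotient by $\Gamma\times\Lambda$. This gives a
  shear with compact total space between $\Gamma\backslash G$ and
  $(\Gamma A\backslash G)\times(\Lambda\backslash A)$. The step may be
  repeated on the first factor.

  Let $N$ be the nilradical of $G$. Then $\Gamma\cap N$ is a lattice
  in $N$ by a theorem of Mostow \cite[Chapter~III]{Ra}, and it
  contains $[\Gamma,\Gamma]$. Let $H$ be the smallest closed connected
  subgroup of $N$ containing $[\Gamma,\Gamma]$. By Malcev's theory
  \cite[Chapter~II]{Ra}, $H$ contains $[N,N]$, has derived length
  $r-1$, and each term of its derived series meets $\Gamma$ in a
  lattice. We claim that $H$ is normal in~$G$. It is normal in
  $\Gamma N$. The group $\Gamma$ centralises the image of
  $\Gamma\cap N$ in $N/H$, and hence all of $N/H$, so $\Gamma N/H$ is
  Abelian. Now $\Gamma N$ contains $[G,G]$ and so is normal in~$G$.
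  Thus every conjugate of $[\Gamma,\Gamma]$ lies in
  $[\Gamma N,\Gamma N]\subseteq H$, which proves the claim.

  Apply the step above along the derived series of $H$, starting with
  its last non-trivial term. After $r-1$ shears we reach
  $(\Gamma H\backslash G)\times T^{\dim H}$. This solvmanifold has
  Abelian fundamental group. It is diffeomorphic to $T^n$, since
  compact solvmanifolds with isomorphic fundamental groups are
  diffeomorphic \cite[Theorem~3.6]{Ra}. A further step with $A=N/H$
  makes the group Abelian.
\end{proof}

\section{Cutting and filling}
\label{sec:tools}

Put $\bT=\bR/2\pi\bZ$. Let $\xi_1,\xi_2$ be commuting vector fields
on~$M$, and let $P\subseteq M\times\bT^2$ be open with non-empty
connected fibres over~$M$. Take $E$, $F$ trivial of rank two,
$a=-\id$, $\omega=0$ and $\theta=(dt_1,dt_2)$. This is shear data with
total space~$P$, and
\begin{equation}\label{eq:flat}
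  \mathring\xi_j=\xi_j-\partial/\partial t_j,\qquad j=1,2.
\end{equation}
Thus a manifold $S$ with $\dim S=\dim M$ is a shear of $M$ as soon as
there is a surjective submersion $P\to S$ that has connected fibres
and annihilates the fields~\eqref{eq:flat}. We then call $S$ a
\emph{flat shear} of~$M$.

\subsection{Removing closed subsets}

Let $Y_1,Y_2$ be complete commuting vector fields on~$S$, and write
$t\cdot x$ for the resulting action of $\bR^2$. Let $O_j$ be the
interior of the fixed set of the time $2\pi$ flow of~$Y_j$. This is an
invariant open set. For $x\in S$ put
\begin{equation*}
  \Pi_x=I_1\times I_2\subseteq\bT^2,\qquad
  I_j=\begin{cases}\bT&\text{if }x\in O_j,\\
    (-\pi,\pi)&\text{otherwise.}\end{cases}
\end{equation*}
The set $\{(x,t):t\in\Pi_x\}$ is open in $S\times\bT^2$, and
$t\cdot x$ is well-defined and smooth on it.

\begin{definition}\label{def:removable}
  A closed set $K\subset S$ is \emph{removable} for $(Y_1,Y_2)$ if the
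  set $\{t\in\Pi_x:(-t)\cdot x\notin K\}$ is non-empty and connected
  for each $x\in S$.
\end{definition}

Call $K$ \emph{transverse} at $p\in K$ if near $p$ it lies in a finite
union of submanifolds of codimension two, each transverse to the span
of $Y_1(p)$ and $Y_2(p)$. If $K$ is transverse wherever it meets the
orbit of~$x$, then only a closed discrete subset of $\Pi_x$ is
excluded, so the condition in Definition~\ref{def:removable} holds
at~$x$.

\begin{example}\label{ex:plane}
  Let $\psi$, $\chi$ be compactly supported functions on $\bR$ with
  $\psi(0)\ne0$ and $\chi=1$ near the support of~$\psi$. The fields
  $\psi(x_1)\chi(x_2)\partial_1$ and $\chi(x_1)\psi(x_2)\partial_2$ on
  $\bR^2$ commute. So any closed subset of a properly embedded
  submanifold of codimension two with trivial normal bundle is
  removable, for fields supported in a tubular neighbourhood.
\end{example}

The following lemma is a variant of Palais's globalisation of a local
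action~\cite{Pal}.

\begin{lemma}\label{le:remove}
  If $K$ is removable, then $S$ is a flat shear of $S\setminus K$.
\end{lemma}

\begin{proof}
  Take $\xi_j=Y_j$, $P=\{(u,t):u\notin K,\ t\in\Pi_u\}$ and
  $\pi_S(u,t)=t\cdot u$. This is a submersion
  annihilating~\eqref{eq:flat}, and its fibre over $x$ is
  diffeomorphic to the set in Definition~\ref{def:removable}.
\end{proof}

\subsection{Twisted fillings}

Let $K$ be removable and $n=\dim S\geqslant3$.

\begin{definition}\label{def:chart}
  A \emph{filling chart} is an open subset of $S$ of the form
  \begin{equation*}
    V=\{(\gamma,z,y)\in\bT\times\bC\times\bR^{n-3}:
    \tfrac12<|z|<\tfrac32,\ |y|<2\},\qquad z=se^{i\mu},
  \end{equation*}
  in which $K=\{z=1\}$, $Y_1=\partial_\mu$ and
  $Y_2=b(s,y)\partial_\gamma$. Here $b$ has compact support in $V$,
  and $b=1$ where $|s-1|\leqslant\frac14$ and $|y|\leqslant1$.
\end{definition}

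Put $g=\arg(z-1)\colon V\setminus K\to\bT$. For $J\subseteq\bT$ open,
let
\begin{equation*}
  W=\{\gamma\in J,\ |z-1|<\tfrac14,\ |y|<1\}\subset V.
\end{equation*}
To \emph{fill} $V$ over $J$ is to glue a separate copy of $W$ to
$S\setminus K$ by the map
\begin{equation*}
  \phi\colon W\setminus K\to V\setminus K,\qquad
  \phi(\gamma,z,y)=(\gamma+g,z,y).
\end{equation*}
The result is Hausdorff: if a sequence in $W\setminus K$ tends to a
point of $W\cap K$, then its image under $\phi$ accumulates only
on~$K$.

\begin{proposition}\label{pro:fill}
  Let $M$ be obtained from $S\setminus K$ by filling a locally finite
  family of disjoint filling charts. Then $S$ is a flat shear of~$M$.
\end{proposition}

\begin{proof}
  Start with the shear of Lemma~\ref{le:remove}. Over each
  $V\setminus K$, replace $P$ by its image under
  $(u,t_1,t_2)\mapsto(u,t_1,t_2+g(u))$, and put
  \begin{equation*}
    \pi_S(u,t)=(t_1,t_2-g(u))\cdot u,\qquad
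    \xi_1=Y_1+(Y_1g)Y_2,\qquad \xi_2=Y_2.
  \end{equation*}
  Off the support of $b$ we have $u\in O_2$ and $\pi_S$ is independent
  of~$t_2$. Nothing changes there, so the new data are smooth over all
  of $S\setminus K$. Since $Y_2g=0$, the fields $\xi_1,\xi_2$ commute.
  The differential of $\pi_S$ sends $Y_1$ to $Y_1-(Y_1g)(u)Y_2$, sends
  $Y_2$ to $Y_2$ and sends $\partial/\partial t_j$ to~$Y_j$. Hence it
  annihilates~\eqref{eq:flat}. As $V$ is invariant, the fibres of
  $\pi_S$ are diffeomorphic to the previous ones.

  Now $b=1$ on $W$ and on the image of $\phi$, and both sets lie in
  $O_1\cap O_2$. So the fibre of $P$ over $\phi(w)$ is all of $\bT^2$,
  and $\pi_S(\phi(w),t)=t\cdot w$. The fields $\xi_j$ are determined
  by $\ker d\pi_S$, so $\phi^*\xi_j=Y_j$. All data therefore extend
  over the new copy of $W$, by $P|_W=W\times\bT^2$,
  $\pi_S(w,t)=t\cdot w$ and $\xi_j=Y_j$. Each new point of a fibre of
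  $\pi_S$ is a limit of old points of that fibre, because $Y_1$ is not
  tangent to $\{z=1\}$. Thus the fibres remain connected.
\end{proof}

\subsection{Arrangements of hypersurfaces}

An \emph{arrangement} in a manifold is a locally finite family of zero
sets $D_i=f_i^{-1}(0)$ such that, at each point, the differentials of
the $f_i$ vanishing there are linearly independent. At boundary points
we require the same of their restrictions to the boundary. The
\emph{double locus} is $\bigcup_{i\ne j}D_i\cap D_j$. From now on,
balls and solid tori may have corners, and are named after the
manifolds obtained by rounding these.

The next proof adapts the flattening trick of Muller and Tsuboi;
compare Parkhe's use of it to glue group actions~\cite{Par}.

\begin{lemma}\label{le:fields}
  Let $(D_i)_{i\geqslant1}$ be an arrangement in a manifold $S$
  without boundary. There are commuting vector fields $X_i$, with
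  locally finite supports, such that $X_i$ is transverse to $D_i$ and
  tangent to $D_j$ for $j\ne i$, and every sum $\sum c_iX_i$ with
  constant coefficients is complete.
\end{lemma}

\begin{proof}
  Fix a complete metric. Fix also a smooth odd function $\chi$ that
  vanishes on $[-1,1]$, has $\chi'>0$ elsewhere, equals the identity
  outside $(-2,2)$, and is given by
  $\chi(\sigma)=\exp(-e^{1/(\sigma-1)})$ for $\sigma$ slightly greater
  than~$1$. Then $\chi/\chi'$ extends smoothly by zero over $[-1,1]$.

  Suppose that $X_1,\dots,X_{i-1}$ commute and have the stated
  tangency and transversality properties. The flow of a field
  transverse to $D_i$ and tangent to the other $D_j$ gives a closed
  collar $D_i\times[-3,3]$, with coordinates $(p,\sigma)$, in which
  the other $D_j$ are products. Take its fibres shorter than $2^{-i}$.
  Let $q_i(p,\sigma)=(p,\chi(\sigma))$, extended by the identity. In
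  the collar each earlier field has the form
  $U(p,\sigma)+\sigma h(p,\sigma)\partial_\sigma$, with $U$ tangent to
  the slices. Replace it by
  \begin{equation*}
    U(p,\chi(\sigma))
    +\frac{\chi(\sigma)}{\chi'(\sigma)}\,h(p,\chi(\sigma))\,
    \partial_\sigma.
  \end{equation*}
  The new field is smooth, is $q_i$-related to the old one and has the
  same tangency and transversality properties. The new fields commute
  on $|\sigma|>1$, where $q_i$ is a local diffeomorphism, and on
  $|\sigma|\leqslant1$, where they equal $U(p,0)$. They also commute
  with $X_i=\psi(\sigma)\partial_\sigma$, where $\psi$ is supported in
  $(-1,1)$ and $\psi(0)>0$. This completes the inductive step.

  The support of $X_i$ stays within distance $2$ of $D_i$, and each
  compact set is affected by only finitely many steps. So the process
  converges. The limiting fields are annihilated by the differential
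  of $q=q_1\circ q_2\circ\cdots$. This map moves points by distance at
  most~$1$, so its fibres are compact, and completeness follows.
\end{proof}

\begin{lemma}\label{le:cell}
  Let $A$ be a compact connected $d$-manifold, possibly with boundary,
  with a given arrangement. One can enlarge the arrangement and find
  an open set $A^0\subseteq\Int A$, diffeomorphic to $\bR^d$, such
  that
  \begin{enumerate}[\upshape(i)]
  \item $A^0$ misses the double locus of the given arrangement, and
  \item $\Int A\setminus A^0$ lies in the union of the hypersurfaces
    of the enlarged arrangement.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The given hypersurfaces cut $A$ into finitely many pieces, each a
  compact connected manifold with corners. Suppose that a piece $R$ is
  not a ball. It is the union of a rounded copy $\hat R\subseteq\Int R$
  and of trajectories of a vector field transverse to $\partial\hat R$
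  and to the boundary faces of~$R$. Choose a handle decomposition of
  $\hat R$ with one $0$-handle. The attaching region of the last
  handle gives a hypersurface that cuts $\hat R$ into a ball and a
  connected manifold with one handle fewer. Make its boundary
  transverse to the projections of the corner strata of $R$, and
  prolong it along the trajectories. It is now transverse to all
  strata of $R$, and is the zero set in $R$ of a function on~$A$.
  After a small perturbation, this function can be added to the
  arrangement. Cut $R$, but no other piece, along the new
  hypersurface. After finitely many such steps all pieces are balls.

  Call two pieces adjacent if they share an open part of a
  hypersurface. The resulting graph is connected, because a double
  locus does not separate $\Int A$. For each edge of a spanning tree,
  choose a small open $(d-1)$-disc in the common face of the two
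  pieces, away from the enlarged double locus. Let $A^0$ be the union
  of these discs and of the interiors of the pieces. It is the
  interior of a boundary connected sum of balls along a tree, so
  $A^0\cong\bR^d$. Properties (i) and (ii) hold by construction.
\end{proof}

\section{Shears of Euclidean space}
\label{sec:euclidean}

\begin{theorem}\label{th:main}
  A connected $n$-manifold $S$ without boundary is a shear of $\bR^n$
  if and only if it is orientable and is not a closed surface of genus
  at least two. In that case the shear may be chosen to have rank at
  most two and $\omega=0$. Closed orientable surfaces of genus at
  least two are obtained from $\bR^2$ by two shears.
\end{theorem}

Orientability is necessary by \S\ref{sec:review}, so let $S$ be
orientable. For $n\geqslant3$ we will find a removable set and
fillings for which the manifold $M$ of Proposition~\ref{pro:fill} is
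diffeomorphic to $\bR^n$.

For this we use an exhaustion of $S$ by compact connected smooth
domains $S_k\subseteq\Int S_{k+1}$, with $S_0$ a ball, such that each
component of $S\setminus S_k$ has connected boundary. It exists
because two boundary components of the same complementary component
can be joined by adding a tube. Each component of
$S_{k+1}\setminus\Int S_k$ then meets exactly one component of
$\partial S_k$. If $S$ is closed, we stop at $S_1=S$.

\subsection{Dimension at least four}

\subsubsection{A decomposition}

Each component of $S_{k+1}\setminus\Int S_k$ has a handle
decomposition relative to its connected incoming boundary, with no
$0$-handles and with the $1$-handles first. Attaching a $1$-handle
orientably to a connected boundary component is the same as taking the
boundary connected sum with a solid torus $\bT\times B^{n-1}$. So $S$
has an exhaustion by compact smooth domains
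$\Omega_{m-1}\subseteq\Int\Omega_m$, with $\Omega_0$ a ball, of the
following kind. A compact \emph{connected} hypersurface $A_m$,
disjoint from $\Omega_{m-1}$ and meeting $\partial\Omega_m$
transversally in $\partial A_m$, cuts $\Omega_m$ into two parts
$\Omega_m'$ and $Q_m$, where
\begin{enumerate}[\upshape(a)]
\item $\Omega_m'$ is the union of $\Omega_{m-1}$ and of trajectories
  of a vector field $Z$, which leave $\partial\Omega_{m-1}$
  transversally and end transversally on $A_m$ or $\partial\Omega_m$;
\item either $Q_m$ is a ball, or $Q_m$ is a solid torus and $A_m$ is a
  disc.
\end{enumerate}
For a handle of index at least two, $Q_m$ is the handle and $A_m$ is
its attaching region. If there are no handles between $S_k$ and
$S_{k+1}$, we attach a ball along a disc.

\subsubsection{The removed set}

We construct inductively an arrangement $(D_i)$ in $\Omega_m$, weights
$c_i\in\bR^2$ and a closed set $K_m\subset\Omega_m$, restricting to
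the previous data on $\Omega_{m-1}$, such that
\begin{equation}\label{eq:weights}
  K_m\subseteq\bigcup\,\{D_i\cap D_j:
  c_i,c_j\text{ linearly independent}\}.
\end{equation}
On $\Omega_0$ all of these are empty.

For the inductive step, alter $Z$ near $\partial\Omega_{m-1}$ so that
it is tangent to the existing hypersurfaces, and so that the
projection of $\partial A_m$ to $\partial\Omega_{m-1}$ along $Z$ is
transverse to them and to all their intersections. Prolong the
hypersurfaces and $K_{m-1}$ along the trajectories to $\Omega_m'$, and
write $K_m'$ for the prolonged set. This induces an arrangement in
$A_m$ whose double locus contains $K_m'\cap A_m$. Lemma~\ref{le:cell}
provides new hypersurfaces in $A_m$ and an open cell $A_m^0$ disjoint
from $K_m'$.

Extend the old defining functions over $Q_m$, and the new ones from
$A_m$ over $\Omega_m$, taking the extensions positive outside a thin
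neighbourhood of~$A_m$. By the transversality theorem, this can be
done so that the zero sets, together with $A_m$ itself, form an
arrangement in~$\Omega_m$. Give $A_m$ the weight $(1,m)$ and the other
new hypersurfaces the weight $(1,0)$. If $Q_m$ is a ball, put
\begin{equation}\label{eq:Km}
  K_m=K_m'\cup\overline{\Int A_m\setminus A_m^0}.
\end{equation}

Suppose that $Q_m$ is a solid torus. Let $B$ be the closed ball of
radius $10$ in $\bC\times\bR^{n-3}$, and use coordinates
$(\gamma,z,y)$ on $\bT\times B$, with $z=se^{i\mu}$. Identify $Q_m$
with $\bT\times B$ less a small cap, cut off by $A_m$ near a point
with $z=10i$. Add two further hypersurfaces in $Q_m$, namely
$\{\Imag z=0\}$ with weight $(1,0)$ and $\{|z|=1\}$ with weight
$(0,1)$. Let $K_m$ be the union of the set in \eqref{eq:Km} and
\begin{equation*}
  L_m=\{z=1,\ y_1\geqslant-5\}\subset Q_m.
\end{equation*}
It is here that we need $n\geqslant4$. We call
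$\{\frac14\leqslant s\leqslant2,\ |y|\leqslant4\}$ the \emph{core}
of~$Q_m$. Only the last two hypersurfaces meet it.

In both cases \eqref{eq:weights} holds, since $(1,m)$ is linearly
independent of the weight of every other hypersurface. In the limit we
get an arrangement in $S$ and a closed set $K=\bigcup K_m$.

\subsubsection{The vector fields}

Apply Lemma~\ref{le:fields} and put $(Y_1,Y_2)=\sum c_iX_i$. By
\eqref{eq:weights}, $K$ is transverse at all its points. In the proof
of the lemma we are free to choose the collars. Near each core, take
those of $\{\Imag z=0\}$ and $\{|z|=1\}$ along the coordinates $\mu$
and $s$, with constant width, and keep all other collars away. Then on
the core
\begin{equation*}
  Y_1=\kappa(\mu)\partial_\mu,\qquad Y_2=\lambda(s)\partial_s,
\end{equation*}
where $\kappa(0)>0$, $\lambda(1)>0$ and $\lambda$ is supported in
$(\frac12,\frac32)$.

Choose a function $\alpha(s,y)$ with values in $[0,1]$, supported in
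the interior of the core. For $\frac12\leqslant s\leqslant\frac32$,
require it to be independent of $s$, and equal to $1$ when
$|y|\leqslant3$. Choose $\beta(y)$ equal to $0$ for $|y|\leqslant2$
and to $1$ for $|y|\geqslant\frac52$, and choose $b$ as in
Definition~\ref{def:chart}. On each core, replace the fields by
\begin{equation*}
  Y_1=\bigl(\alpha+(1-\alpha)\kappa\bigr)\partial_\mu,\qquad
  Y_2=\beta\lambda\,\partial_s+b\,\partial_\gamma.
\end{equation*}
They still commute, because $\lambda\,\partial_s\alpha=0$. They are
still complete, because each core is compact and invariant.

We check that $K$ remains removable. Orbits in a core preserve~$y$.
Where $\beta(y)\ne0$, the set $K$ is still transverse. Where
$\beta(y)=0$, the orbits also preserve~$s$. If such an orbit meets
$K$, then it has $s=1$ and lies in $O_1$. For $x$ on this orbit, we
remove from $\Pi_x=\bT\times I_2$ only the set $\{\mu(x)\}\times I_2$,
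and the rest is connected.

Each core now contains a filling chart. Fill it over
$J=\bT\setminus\{0\}$, and call the resulting manifold~$M$. By
Proposition~\ref{pro:fill}, $S$ is a flat shear of~$M$.

\subsubsection{Recognising Euclidean space}

The following lemma completes the proof of Theorem~\ref{th:main} for
$n\geqslant4$.

\begin{lemma}
  The manifold $M$ is diffeomorphic to $\bR^n$.
\end{lemma}

\begin{proof}
  Let $M_m$, $M_m'$ and $R_m$ be the open subsets of $M$ obtained from
  the interiors of $\Omega_m$, $\Omega_m'$ and $Q_m$ by deleting $K$
  and filling. Thus $M_m$ is the disjoint union of $M_m'$, $A_m^0$
  and~$R_m$.

  We claim that each compact subset of $R_m\cup A_m^0$ lies in a
  compact $n$-ball $\Delta\subset R_m\cup A_m^0$ that meets $A_m^0$ in
  a disc $\delta\subset\partial\Delta$. Take a large closed disc
  $\delta\subset A_m^0\cong\bR^{n-1}$, and delete from $Q_m$ a thin
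  collar of $\partial Q_m\setminus\delta$. If $Q_m$ is a ball, this
  gives~$\Delta$. If $Q_m$ is a solid torus, delete also the
  $\varepsilon$-neighbourhood of~$L_m$. What remains is still a solid
  torus, since removing a neighbourhood of the half-disc
  $\{z=1,\ y_1\geqslant-5\}$ only makes a dent in~$B$. Now add the
  part
  \begin{equation*}
    J'\times\{|z-1|\leqslant\varepsilon\}\times
    \{|y|\leqslant1-\varepsilon\}
  \end{equation*}
  of the filling, where $J'\subset J$ is a large compact interval.
  This is a $2$-handle with attaching circle
  $\{(\gamma_0+\arg(z-1),z,0):|z-1|=\varepsilon\}$. The circle meets
  each slice $\gamma=\text{const}$ once and transversally. Hence the
  $2$-handle cancels the $1$-handle of the solid torus, and the union
  is a ball. These balls exhaust $R_m\cup A_m^0$, which proves the
  claim.

  An isotopy supported near $\Delta$ pushes $\Delta$ through $\delta$
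  into $M_m'$, while mapping $M_m'$ into itself. Next, outside
  $\Int\Omega_{m-1}$ the set $K_m'$ is a union of whole trajectories
  of~$Z$. So the flow of $-Z$, suitably cut off, moves any compact
  subset of $M_m'$ into $M_{m-1}$. Both isotopies have compact support
  in~$M$. By induction, every compact subset of $M$ is carried into
  the open ball $M_0$ by a diffeomorphism of~$M$.

  The Brown--Stallings theorem \cite[Lemma~3]{Mi} states that a
  manifold in which every compact set lies in an open subset
  diffeomorphic to $\bR^n$ is itself diffeomorphic to~$\bR^n$. It
  holds in all dimensions, including four, and so finishes the proof.
\end{proof}

\subsection{Dimension three}

We use the relative form of the theorem of Lickorish~\cite{Li} and
Wallace~\cite{Wa}, proved in the introduction of~\cite{Ro}. It says
that two compact connected oriented $3$-manifolds, with an
orientation-preserving identification of their boundaries, are related
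by integral surgery on a link in the interior, compatibly with that
identification.

For each component $\Sigma$ of each $\partial S_k$, choose a
handlebody $H_\Sigma\subset\bR^3\subset S^3$ of the same genus, with
diameter less than $2^{-k}$, whose interior meets the first coordinate
axis. Take those with the same $k$ disjoint. Take
$H_{\Sigma'}\subset\Int H_\Sigma$ whenever
$\Sigma'\subseteq\partial S_{k+1}$ lies in the component of
$S\setminus S_k$ bounded by~$\Sigma$. Then
$C=\bigcap_k\bigcup_{\Sigma\subseteq\partial S_k}H_\Sigma$ is a
compact subset of the axis, and is empty if $S$ is closed. The
surfaces $\partial H_\Sigma$ cut $S^3\setminus C$ into compact
connected pieces, in the same pattern as the surfaces $\Sigma$
cut~$S$. Applying the surgery theorem to each piece, we find that
$S^3\setminus C$ is obtained from $S$ by integral surgery on a locally
finite link~$L$.

Let $\Lambda$ be the axis together with the point at infinity,
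less~$C$. By general position, $\Lambda$ misses the surgery tori, so
it is also a properly embedded $1$-dimensional submanifold of~$S$.
Choose a compact segment $I$ of the axis containing $C$, and put
$K=L\cup(I\setminus C)$. Near $\Lambda$, use the fields of
Example~\ref{ex:plane}. Identify a tubular neighbourhood of each
component of $L$ with $\bT\times\bC$, so that the component is
$\{z=1\}$ and the surgery curve is $\gamma=\arg(z-1)$. This is
possible because the surgery is integral. On this neighbourhood take
$Y_1=\alpha(s)\partial_\mu$ and $Y_2=b(s)\partial_\gamma$, where
$\alpha$ has compact support in $(0,\infty)$ and equals $1$ on
$[\frac12,\frac32]$, and $b$ is as in Definition~\ref{def:chart}. We
choose all these neighbourhoods disjoint and locally finite, and
extend the fields by zero.

An orbit meeting $L$ lies in $O_1$, and only one value of $t_1$ is
excluded for it. So $K$ is removable. Filling each chart over $J=\bT$
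performs the surgery on $L$, and yields $M\cong S^3\setminus
I\cong\bR^3$. Proposition~\ref{pro:fill} now proves
Theorem~\ref{th:main} for $n=3$.

\subsection{Curves and surfaces}
\label{sec:surfaces}

Suppose that $S$ has a closed coframe
$\vartheta\in\Omega^1(S,\bR^n)$. On $\bR^n$ take $E=F=T\bR^n$,
$\xi=\id$, $a=-\id$ and $\omega=0$, with total space $P=\bR^n\times S$
and $\theta=\vartheta-dx$. Then the image of $\mathring\xi$ is the
tangent bundle of the first factor, so the shear is~$S$. This covers
$\bR$, $S^1$ and $T^2$.

By Phillips's theorem~\cite{Ph}, a connected non-compact manifold $U$
admits a local diffeomorphism to a manifold $N$ of the same dimension
whenever $TU$ is a pull-back of~$TN$. Non-compact orientable surfaces
are parallelisable, so they too have closed coframes.

If $S$ is a closed orientable surface and $p\in S$, then $S$ is a flat
shear of $S\setminus\{p\}$, by Example~\ref{ex:plane} and
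Lemma~\ref{le:remove}. So $S^2$ is a shear of $\bR^2$, and two shears
suffice for every genus. The next result completes the proof of
Theorem~\ref{th:main}. It also shows that the bound on the rank cannot
be lowered to one.

\begin{proposition}
  If a closed orientable surface $S$ of positive genus is a shear of
  $\bR^2$ of rank~$k$, then $S$ is a torus and $k\geqslant2$.
\end{proposition}

\begin{proof}
  The bundles $E$, $F$ over $\bR^2$ have parallel frames $(e_i)$,
  $(f_j)$. The commuting fields $\rho f_j$ also commute with each
  $\mathring\xi e_i$, so they descend to~$S$. There they generate an
  action of $\bR^k$, and $\pi_S$ maps each fibre of $\pi$ into an
  orbit. If some orbit is a two-torus, then it is all of $S$ and
  $k\geqslant2$.

  Otherwise each orbit has cyclic fundamental group. As distinct
  orbits are disjoint, the loops lying in orbits span a subspace of
  $H_1(S;\bR)$ that is isotropic for the intersection form. So there
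  is a closed, non-exact one-form $\alpha$ on $S$ with zero periods on
  all these loops. Then $\eta=\pi_S^*\alpha$ is exact on each fibre
  of~$\pi$.

  Let $U\subset\bR^2$ be a disc over which $\pi$ has a section.
  Integrating $\eta$ along the fibres from this section gives a smooth
  function $h$ on $\pi^{-1}(U)$. The form $\eta-dh$ is closed and
  vanishes on vertical vectors, so it is the pull-back of a closed
  form on~$U$. Thus $\eta$ is exact on $\pi^{-1}(U)$. The differences
  of these local primitives form a \v{C}ech cocycle on $\bR^2$ with
  constant coefficients. Since $H^1(\bR^2;\bR)=0$, the form $\eta$ has
  a global primitive. This is constant on the connected fibres of
  $\pi_S$, so $\alpha$ is exact, a contradiction.
\end{proof}

\begin{remark}
  If $P\to\bR^n$ is a principal bundle with connected Abelian
  structure group, then $\pi_1(S)$ is Abelian. So the more general
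  total spaces of \cite{FS19} are indispensable for
  Theorem~\ref{th:main}. We have not determined which manifolds
  already arise in rank one.
\end{remark}

\subsection{Sequences of shears}

\begin{theorem}\label{th:classes}
  Two connected $n$-manifolds without boundary are joined by a
  sequence of shears if and only if both are orientable or both are
  non-orientable. If they are orientable and $n\ne2$, two shears
  suffice.
\end{theorem}

\begin{proof}
  Necessity was noted in \S\ref{sec:review}. The shears constructed
  for Theorem~\ref{th:main} have trivial flat bundles, so they can be
  reversed. This settles the orientable case.

  Let $S$ be non-orientable, and let $N$ be the product of the open
  flat M\"obius band with $\bR^{n-2}$. It suffices to join $N$ to $S$
  by reversible shears. Choose a locally finite cover of $S$ by
  geodesically convex balls $B_i$. Choose compact domains in the $B_i$
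  whose interiors cover $S$ and whose boundaries form an arrangement
  with non-empty double locus~$K$. For the fields of
  Lemma~\ref{le:fields}, $K$ is transverse to $Y_1=\sum X_i$,
  $Y_2=\sum iX_i$. So $S$ is a flat shear of $U=S\setminus K$, which
  is connected, non-compact and non-orientable.

  The hypersurfaces cut $U$ into closed pieces, each contained in some
  $B_i$, with at most two through any point. Thickening them gives an
  open cover of $U$ that refines $(B_i)$ and whose nerve is a graph.
  The nerve of $(B_i)$ is homotopy equivalent to~$S$, so the inclusion
  $U\to S$ factors up to homotopy through this graph. Every rank $n$
  vector bundle on a graph is a pull-back of~$TN$. Hence so is $TU$,
  and Phillips's theorem gives a local diffeomorphism $U\to N$.

  The orientation covers $\hat N$ and $\hat U$ are connected. The
  first has a parallel coframe $\vartheta$, on which the deck
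  transformation acts by a reflection. Let $\vartheta'$ be its
  pull-back to $\hat U$. Take $E=F=TN$, $\xi=\id$, $a=-\id$,
  $\omega=0$ and
  \begin{equation*}
    P=(\hat N\times\hat U)/\bZ_2,\qquad \theta=\vartheta'-\vartheta.
  \end{equation*}
  As in \S\ref{sec:surfaces}, the leaves of $\mathring\xi$ are the
  copies of $\hat N$, so $U$ is a shear of~$N$. The flat bundle
  $\pi^*TN$ is also pulled back from $U$, so this shear is reversible.
\end{proof}

\end{document}
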